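\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\title{On the zero capillarity limit past the first shock}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Solutions of the Euler-Korteweg system with capillarity $\ep^2$ converge to the solution of the
Euler equations as long as the latter is smooth. We consider the limit after a nondegenerate first
shock, on time intervals independent of $\ep$ and without integrability. In any dimension, we prove
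that within a time $\tau$ of the shock a disturbance of amplitude $\tau^{1/2}$ and mean wavelength
$O(\ep\tau^{-1/4})$ enters a region where the Euler flow is still smooth and uniquely determined.
The $H^m$ norms, which are bounded before the shock, exceed $\ep^{(d+3)/2-m}$ on any longer time
interval. A similar bound holds for the density of defocusing Schr\"odinger equations.\\
On the line, for solutions that remain near the breaking state, the $H^1$ norm reaches the order
$1/\ep$. If it does not exceed this order, no weak limit solves the Euler equations.
\end{abstract}

\section{Introduction}
We consider on $\R^d$, $d\geq1$, the Euler-Korteweg system for $U_\ep=(\rho_\ep,u_\ep)$,
\begin{equation}\label{EK}
\left\{\begin{array}{l}
\partial_t\rho_\ep+\dv(\rho_\ep u_\ep)=0,\\
\partial_tu_\ep+u_\ep\cdot\n u_\ep+\n g(\rho_\ep)=\ep^2\n\big(K(\rho_\ep)\Delta\rho_\ep
+\frac12K'(\rho_\ep)|\n\rho_\ep|^2\big),
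\end{array}\right.
\end{equation}
with data $(\rho_0-1,u_0)\in H^\infty$ independent of $\ep$, $\inf\rho_0>0$. The velocity may be
rotational. We call $T_\ep$ the lifespan of the smooth solution, constructed in \cite{BDD}.
For $\ep=0$ we get the Euler equations, with solution $U=(\rho,u)$ and lifespan $T^*$. The pressure
and sound speed are defined by $p'=c^2=\rho g'$. The functions $g,K$ are smooth on $(0,\infty)$ and
satisfy throughout
\begin{equation}\label{H}\tag{H}
p'>0,\quad 0\leq\rho p''\leq Cp',\qquad K>0,\quad 0\leq(\rho K)'\leq CK.
\end{equation}
This includes $p=\rho^\gamma$, $\gamma\geq1$, with $K=\rho^s$, $s\geq-1$.

Audiard and Vassenet \cite{AV} proved that $U_\ep$ has a BKW expansion to all orders, with leading
term $U$, before the time $T^*$. After $T^*$ one expects a dispersive shock, that is oscillations of
amplitude of order one and wavelength of order $\ep$. We prove two results in this direction:
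\begin{enumerate}
\item In any dimension, the length scale $\ep$ is reached immediately after a nondegenerate first
shock. No bound on $U_\ep$ is assumed.
\item In dimension one, under an $L^\infty$ assumption, $\ep\partial_xU_\ep$ does not tend to zero
in $L^2$.
\end{enumerate}

\paragraph{Link with the Schr\"odinger equation}
For $K=1/(4\rho)$, $g=\rho^\varkappa-1$ and $u_0=\n\varphi_0$, system \eqref{EK} is the Madelung form of
\begin{equation}\label{NLS}
i\ep\partial_t\psi_\ep+\tfrac{\ep^2}2\Delta\psi_\ep=(|\psi_\ep|^{2\varkappa}-1)\psi_\ep,\qquad
\psi_\ep|_{t=0}=\sqrt{\rho_0}\,e^{i\varphi_0/\ep},
\end{equation}
with $\rho_\ep=|\psi_\ep|^2$, $\rho_\ep u_\ep=\ep\operatorname{Im}(\overline{\psi_\ep}\n\psi_\ep)$. We take
$\varkappa\geq1$ an integer and $\varphi_0\in H^\infty$. The limit before $T^*$ is due to Grenier
\cite{Gre}. In this case $T_\ep$ will denote the lifespan of $\psi_\ep$ in $1+H^\infty$, so that
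vacuum and vortices are allowed. It is infinite for $\varkappa=1$, $d\leq3$.

\paragraph{The limit after the shock}
The expected picture goes back to Gurevich and Pitaevskii \cite{GP}: a time $\tau$ after breaking,
the oscillations have amplitude $\tau^{1/2}$ and wavelength $\ep\tau^{-1/4}$, and fill a zone of
width $\tau^{3/2}$.
\subparagraph{Integrable equations}
The weak limit was computed by inverse scattering by Lax and Levermore \cite{LL} for KdV, and by
Jin, Levermore and McLaughlin \cite{JLM} for the cubic Schr\"odinger equation on the line.
Dubrovin \cite{Dub} conjectured a universal profile in the shrinking window $|t-T^*|\lesssim\ep^{4/7}$,
which Claeys and Grava \cite{CG} established for KdV.
\subparagraph{The general case}
Relative energy methods \cite{LZ,GLT,AC} require a Lipschitz Euler solution, hence stop at $T^*$.
Lax \cite{Lax} argued from the additional conservation laws that dispersive approximations should not
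converge to solutions with shocks. To make this a proof of oscillations, one has to exclude all
conservative weak solutions, and also to locate the scale at which compactness is lost. We know of no
earlier result doing so for \eqref{EK}, or for \eqref{NLS} when $(d,\varkappa)\neq(1,1)$.

\paragraph{Main results}
We assume that the first singularity of $U$ is a geometric blow-up of cusp type in the sense of
Alinhac \cite{Al1,Al2}. Write $x=(x_1,y)\in\R\times\R^{d-1}$, and let $k=k(d)$ be a large integer.

\medskip\noindent\textbf{(S)} \emph{$T^*<\infty$, and after a rigid motion the following holds. On
$[0,T^*)$, $\rho$ is bounded below and $(\rho-1,u)$ is bounded in $H^n(|x|>r)$ for all $n$ and $r>0$.
Near $(T^*,0)$, the map $(t,\sigma,y)\mapsto U(t,X(t,\sigma,y),y)$ is $C^k$ up to $t=T^*$, for some $C^k$
function $X$. We have $X_\sigma>0$ except at $(T^*,0,0)$, where}
$$X=X_\sigma=0,\quad\n_yX=0,\quad X_{\sigma t}<0,\quad\n^2_{\sigma,y}X_\sigma>0,\quad
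\partial_\sigma\big[\rho(t,X,y)\big]\neq0.$$
Examples in every dimension are recalled in Remark \ref{examples}. For the stable formation of shocks
in the Euler equations we refer to \cite{Chr,LS,BSV}.

\begin{prop}[Continuation of the Euler flow]\label{cont}
Assume (S). For $\tau>0$ small, there exist a smooth $U^\tau=(\rho^\tau,u^\tau)$ on
$[0,T^*+\tau]\times\R^d$, equal to $U$ for $t\leq T^*-2\tau$, and a region
$$D=\{w>0\}\subset[T^*-3\tau,T^*+\tau]\times\{|x|<\tau^{1/3}\}$$
such that $U^\tau$ solves the Euler equations with a source $f$ that vanishes in $D$. The weight $w$
vanishes to first order on the lateral boundary of $D$, and this boundary moves inward at supersonic
speed. In particular $U^\tau$ is the only $C^1$ solution of the Euler equations in $\overline D$ that
continues $U$.
\end{prop}
We set $w=0$ outside $D$. For $N\geq1$, let $U^\app=U^\tau+\sum_1^N\ep^iU^i$ be the BKW approximate
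solution of \eqref{EK} with the source $f$. The correctors $U^i$ solve linearized Euler equations with
zero initial data.

\begin{theo}[Formation of oscillations]\label{main}
Assume (S). There exist $\tau_0,\delta,C$ and $(C_m)_{m\geq2}$, all positive, with the following
property. Let $\tau<\tau_0$, $N\geq1$, $m\geq2$, $\ep<\ep_0(\tau,N,m)$, and let $U_\ep$ come from
\eqref{EK} or \eqref{NLS}, with $T_\ep>T^*+\tau$. Then:
\begin{enumerate}
\item On $[0,T^*+\tau]$, the relative energy \eqref{rel} of $U_\ep$ with respect to $U^\tau$ is at most
$C\tau^{(d+4)/2}$.
\item There is a test function $\phi^\tau\geq0$ of integral one, supported in $D\cap\{t>T^*\}$ and
independent of $\ep$, such that $\iint(\rho_\ep-\rho^\tau)\phi^\tau\geq2\delta\tau^{1/2}$.
\item Let $V=U_\ep-U^\app$. There is a first time $t_\ep<T^*+\tau$ at which $|V|$ reaches
$\delta\tau^{1/2}$ in $\overline D$, and
\begin{equation}\label{reverse}
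\tau\!\int w^3|V(t_\ep)|^2+\iint_{t<t_\ep}\!w^2|V|^2\leq
C_m\Big(\frac\ep{\tau^{1/4}}\Big)^{2m}\!\iint_{t<t_\ep}\!w^2|\n^m(\rho_\ep-\rho^\app)|^2+O(\ep^{2N}).
\end{equation}
\end{enumerate}
\end{theo}
By the second point, $U_\ep$ does not converge to the classical solution in $D$, even weakly.
The third is a reverse Poincar\'e inequality: the disturbance has at least the amplitude, and at most
the mean wavelength, predicted in \cite{GP}. The next statement does not require $T_\ep>T^*$.

\begin{coro}[Growth of Sobolev norms]\label{growth}
Assume (S), let $T>T^*$ and let $\ep$ be small enough. For \eqref{EK} and any integer $m>d/2+2$,
$$\sup_{t<\min(T,T_\ep)}\|(\rho_\ep-1,u_\ep)\|_{H^m}\geq c_{T,m}\,\ep^{\frac{d+3}2-m},\qquad c_{T,m}>0.$$
For \eqref{NLS} there is $m_0=m_0(d,\varkappa)$ such that for any integer $m\geq m_0$,
$$\sup_{t<\min(T,T_\ep)}\big\||\psi_\ep|^2-1\big\|_{H^m}\geq\ep^{m_0-m}.$$
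\end{coro}
For $T<T^*$ these norms are bounded uniformly in $\ep$.

\begin{theo}[The limit on the line]\label{line}
Let $d=1$ and assume (S). There exists $\delta_0>0$ with the following property. Suppose that along a
sequence $\ep\to0$ we have $T_\ep>T>T^*$, and $|U_\ep-U(T^*,0)|\leq\delta_0$ on a fixed neighbourhood
$\mathcal O\subset(0,T)\times\R$ of $(T^*,0)$. Then
$$\liminf_{\ep\to0}\ \ep\|\partial_xU_\ep\|_{L^2(\mathcal O)}>0.$$
If moreover $p''>0$ and $\ep\partial_xu_\ep$ is bounded in $L^2(\mathcal O)$, no weak limit of
$(\rho_\ep,\rho_\ep u_\ep)$ is a weak solution of the Euler equations on $(0,T)\times\R$, entropic or not.
\end{theo}

\paragraph{Remark} We do not identify the weak limit. The loss $(d+3)/2$ in Corollary \ref{growth} is
presumably not optimal, and for $d\geq2$ we do not prove that the oscillations carry an energy
independent of $\ep$. The bounds on $U_\ep$ in Theorem \ref{line} are assumptions. They hold in the
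picture of \cite{GP}, but we cannot derive them from the data.

\paragraph{Plan of the paper}
Section \ref{not} sets the notations. Theorem \ref{main} is proved in section \ref{any}, by combining
two facts. First, the stress is convex, which forces mass across the supersonic boundary of $D$. This
is a local version of the idea behind Sideris' blow-up theorem \cite{Sid}. Second, in the local
relative energy method of Dafermos \cite{Daf}, only the capillary flux can carry a small disturbance
across such a boundary, and this flux is negligible at wavelengths much larger than $\ep$.
Section \ref{oned} contains the proof of Theorem \ref{line}, by compensated compactness with finitely
many entropies, an idea due to DiPerna \cite{DiP}.

\section{Notations, functional settings}\label{not}
From now on time is translated so that $T^*=0$. Constants in $\lesssim$ do not depend on $\tau,\ep$.
Constants $C_\tau,c_\tau$ may depend on $\tau,N,m$, but not on $\ep$, and $\ep$ is always small with
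respect to them.

\paragraph{Conservative form}
Let $W=(\rho,\rho u)$, and let $F=(F_1,F')$ be the Euler flux. The largest eigenvalue of $DF(W)n$ is
$\Lambda(W,n)=u\cdot n+c|n|$. We denote by $G,A,\beta$ the primitives of $g-g(1)$, $\rho K$, $\sqrt K$
that vanish at $1$. The right hand side of \eqref{EK} is $\ep^2\n(\beta'\Delta\beta)$, and
\begin{equation}\label{cons}
\partial_tW+\dv F(W)+(0,\dv\mathcal C)=(0,\ep^2\n\Delta A),\quad
\mathcal C=\ep^2\big(K\n\rho\otimes\n\rho+\tfrac12(\rho K)'|\n\rho|^2I\big).
\end{equation}
Write $h(a|b)=h(a)-h(b)-Dh(b)(a-b)$. The relative energy density and relative stress with respect
to a state $\overline W$ are
\begin{equation}\label{rel}
\begin{aligned}
e[\overline W]&=\tfrac12\rho|u-\bar u|^2+G(\rho|\bar\rho)+\tfrac{\ep^2}2|\n\beta(\rho)|^2,\\
\Sigma[\overline W]&=\rho(u-\bar u)\otimes(u-\bar u)+p(\rho|\bar\rho)I+\mathcal C .
\end{aligned}
\end{equation}
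Thus $\Sigma-\mathcal C$ is the momentum part of $F(W|\overline W)$, and $\int e[(1,0)]dx$ is conserved.
For $\overline W$ in a compact subset of $\{\bar\rho>0\}$,
\begin{equation}\label{coerc}
0\leq\Sigma\lesssim eI,\qquad|W-\overline W|\lesssim e^{1/2}+e .
\end{equation}
The first bound is \eqref{H}. For the second, use $G(\rho|\bar\rho)\gtrsim|\rho-\bar\rho|^2$ if
$\rho\leq2\bar\rho$, and $G(\rho|\bar\rho)\gtrsim\rho$ otherwise. All this holds for \eqref{NLS} in
presence of vacuum, with
$\Sigma-p(\rho|\bar\rho)I=\operatorname{Re}\big((\ep\n-i\bar u)\psi\otimes\overline{(\ep\n-i\bar u)\psi}\big)$.

\paragraph{Before the shock}
We use Theorem 1.3 of \cite{AV} in the following form. Its proof applies on any time interval where the
approximate solution is smooth, and the correctors solve linear equations.
\begin{theo}[Audiard-Vassenet]\label{before}
Let $t_0<T^*$. For $\ep$ small, $U_\ep$ exists up to the time $t_0$, and differs from its BKW
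expansion of order $N$ by $O(\ep^{N+1})$ in $L^\infty_tH^n$, for all $N,n$.
\end{theo}

\paragraph{The cusp}
Let $\W(t,\sigma,y)=W(t,X,y)$ for the Euler solution, and $n=(1,-\n_yX)$. By the chain rule,
\begin{equation}\label{blow}
X_\sigma\big(\partial_tW+\dv F(W)\big)=\mathcal N:=X_\sigma\big(\W_t+\dv_yF'(\W)\big)
+\big(DF(\W)n-X_t\big)\W_\sigma .
\end{equation}
We extend $X,\W$ to $t>0$ as $C^k$ functions. Then $\mathcal N$ is $C^{k-1}$ and vanishes for $t\leq0$.
A star denotes values at the origin. There $\W_\sigma$ is an eigenvector with nonzero density component,
hence an acoustic one. After reflecting $(x_1,\sigma)$ if necessary, its eigenvalue is $\Lambda$.
Applying the left eigenvector to \eqref{blow} gives
\begin{equation}\label{char}
\Lambda(\W,n)-X_t=O(|t|+\sigma^2+|y|^2).
\end{equation}
A linear change $\sigma\to c_1\sigma+c_2\cdot y$, $c_1>0$, reduces us to
$$X_\sigma=-t+3\kappa_0\sigma^2+q(y)+O(|t|^{3/2}+|\sigma|^3+|y|^3),$$
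with $\kappa_0>0$ and $q$ a positive definite quadratic form. Set
$\rr=-\W_\sigma(0)=r_0(1,u_*+c_*e_1)$. The $\sigma$ derivative of \eqref{char} gives $D\Lambda\cdot\rr=1$,
that is $r_0(c_*/\rho_*+c'(\rho_*))=1$. Hence $r_0>0$, and the convex function $F_{11}=\rho u_1^2+p$ of
$W$ satisfies
\begin{equation}\label{hess}
D^2F_{11}(W_*)(\rr,\rr)=r_0^2\big(2c_*^2/\rho_*+p''(\rho_*)\big)=2c_*r_0 .
\end{equation}

\paragraph{Scales}
Let $\Gamma(t,y)=X(t,0,y)$ and $W_b(t,y)=\W(t,0,y)$. The amplitude, width and volume of the cusp zone are
$$\alpha=(\tau/\kappa_0)^{1/2},\qquad L=\alpha\tau,\qquad\omega=L\tau^{(d-1)/2},$$
and the rescaled variables, with $-3\leq s\leq1$, are defined by
$$t=\tau s,\qquad\sigma=\alpha S,\qquad y=\tau^{1/2}Y,\qquad x_1=\Gamma(t,y)+LZ .$$
On bounded sets, $x_1=X$ reads $Z=S^3-(s-q(Y))S+O(\tau^{1/2})$.

\begin{rmq}\label{examples}
For analytic $g$, solutions satisfying (S) are obtained in any dimension by the method of \cite{Al1}.
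Let $\Pi$ be the spectral projector of $DF(\W)n$ for $\Lambda$. The system
$$X_t=\Lambda,\qquad(DF(\W)n-\Lambda)\W_\sigma+\big(\Pi+X_\sigma(I-\Pi)\big)\big(\W_t+\dv_yF'(\W)\big)=0$$
implies $\mathcal N=0$, and $\{t+\sigma=0\}$ is noncharacteristic where $X_\sigma=0$. Apply the
Cauchy-Kovalevskaya theorem with data $\W=(1,0)-\sigma\rr$ and $X=-c(1)\sigma+X_2+X_3$, where $X_i$ is a
homogeneous polynomial of degree $i$. At the origin, the derivatives of $X$ of order $i$ that contain
$\partial_t$ depend only on the terms of lower degree. So we can arrange
$X(0,\sigma,y)=\sigma^3+\sigma|y|^2+O(4)$, and we get $\W_\sigma(0)=-\rr$, $X_{\sigma t}(0)=-1$. Finally,
cut off $U(0)-(1,0)$ away from $x=0$ and solve backward for a short time, using the finite speed of propagation.
\end{rmq}

\section{Analysis in any dimension}\label{any}
\subsection{Continuation of the Euler flow}
We prove Proposition \ref{cont} by unfolding the cusp from behind.

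\paragraph{Construction of $U^\tau$}
Since $3(3/5)^2>1$, there is $\theta_0\in C_c^\infty(-\infty,3/5)$ with $3S^2-1+\theta_0'(S)>0$ on $\R$.
Let $0\leq\chi_0\leq1$ be smooth, supported in $(-2,\infty)$ and equal to $1$ on $[-1,\infty)$. Set
$\theta=\chi_0(s-q(Y))\theta_0(S)$. On $\{s\leq1\}$ the support of $\theta$ is compact, and
$$S\mapsto Z=S^3-(s-q(Y))S+\theta$$
has positive derivative. Its inverse defines $a^\sharp(s,Z,Y)=-S$.

The function $X^\tau=X+L\theta$ satisfies $X^\tau_\sigma\gtrsim\tau$ for $-3\tau\leq t\leq\tau$ and
$(\sigma,y)$ in a fixed neighbourhood of $0$. Indeed this follows from the above when $(S,Y)$ is bounded,
and from $X_\sigma\geq c_1(\sigma^2+|y|^2)-C\tau$ otherwise. Define $\widetilde W(t,X^\tau,y)=\W(t,\sigma,y)$
near $x=0$, and glue it with a fixed cutoff to a smooth extension of $W$ away from $x=0$. For
$n_0=[d/2]+2$, the chain rule gives $|\n_{t,x}^j\widetilde W|\lesssim\tau^{1-2j}$, $1\leq j\leq n_0+1$.

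Near $x=0$ the residual of $\widetilde W$ is $\mathcal N^\tau/X^\tau_\sigma$, where $\mathcal N^\tau$ is
\eqref{blow} with $X^\tau$ in place of $X$. The part $f_0=(\mathcal N^\tau-\mathcal N)/X^\tau_\sigma$ is
$O(\alpha/\tau)$ and is supported in $\operatorname{supp}\theta$. The rest of the residual, here and
away from $x=0$, vanishes for $t\leq0$. By Taylor's formula it is $O(\tau^{k-C(d)})$ in $H^{n_0}$.
Choose $f$ smooth, supported in $\{s>-2,\ S<3/5\}$ and within $\tau^k$ of $f_0$ in $C_tH^{n_0}$. We solve
$$\partial_tW^\tau+\dv F(W^\tau)=f,\qquad W^\tau=W\text{ for }t\leq-2\tau .$$
In the variables $(t,x)/\tau^2$, the derivatives of $\widetilde W$ are $O(\tau)$ and the time interval has
length $4/\tau$. In these variables the symmetrized $H^{n_0}$ norm $h$ of $W^\tau-\widetilde W$ satisfies
the usual estimate $h'\lesssim(\tau+h)h+\tau^{k-C(d)}$. So for $k$ large, $W^\tau$ is smooth up to $t=\tau$
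and $W^\tau-\widetilde W=O(\tau^2)$ in $C^1$. We record that
\begin{gather}
\|\n_{t,x}W^\tau\|_\infty\lesssim1/\tau,\qquad\|f\|_\infty\lesssim\alpha/\tau,\qquad
\|f(t)\|_2\lesssim\alpha\omega^{1/2}/\tau,\label{bounds}\\
W^\tau=W_b+\alpha a^\sharp\rr+O(\tau)\quad\text{for bounded }(Z,Y).\label{profile}
\end{gather}

\paragraph{Construction of $D$}
For $-3\tau\leq t\leq\tau$ and $|x|\leq\tau^{1/3}$, set
$$\zeta=\frac{x_1-X(t,2\alpha/3,y)}L,\qquad E=e^{-Ms-|x|^2/\tau},\qquad w=\zeta E-\eta_0,\qquad
\eta_0=\frac{e^{-M-1}}{400},$$
and $D=\{w>0\}$. For $\tau$ small, $\overline D$ does not meet $\{|x|=\tau^{1/3}\}$. In $D$ we have
$S>2/3$, so $f=0$. By \eqref{char} on $\{\zeta=0\}$ and the Lipschitz bound \eqref{bounds},
$$\zeta_t+\Lambda(W^\tau,\n\zeta)\leq(C_1\zeta+C\tau^{1/6})/\tau\quad\text{for }\zeta\geq0 .$$
We take $M=C_1+2$. Since $|\n E|\lesssim\tau^{-2/3}E$ and $|\zeta|\lesssim(|x|+\tau)/L$, we obtain in $D$
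\begin{equation}\label{space}
w_t+u^\tau\cdot\n w+c(\rho^\tau)|\n w|\leq-\frac{\eta_0}{2\tau},\qquad|\n w|\lesssim\frac1L .
\end{equation}
At a point of $\overline D$ where $\n w=0$ we have $2\alpha\zeta x=(1,-\n_yX)$. This forces
$|y|\lesssim\tau^{1/3}x_1$, then $x_1\sim(\tau/2)^{1/2}$ and $\zeta E\gtrsim1/\tau$. So $\n w\neq0$ on the
lateral boundary. Uniqueness in $\overline D$ follows from \eqref{space} and the standard local energy
estimate, and Proposition \ref{cont} is proved.

Note also that at $(s,Y)=(1,0)$ the surface $\zeta=0$ tends to $Z=-10/27<-0.37$. Hence for $\kappa$
small, any $R$, and $\tau$ small depending on $R$,
\begin{equation}\label{incl}
\{1-\kappa\leq s\leq1,\ |Y|\leq\kappa,\ -0.36\leq Z\leq2R\}\subset D .
\end{equation}

\subsection{Energy estimates}
We prove the first point of Theorem \ref{main}. We drop the index $\ep$ and set
$\mathcal H=\int e[W^\tau]dx$ and $H(W)=\rho|u|^2/2+G$. From \eqref{cons} and the conservation of energy we
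get the relative energy identity, as in \cite{GLT,AC}:
$$\mathcal H'=-\int\n u^\tau:\Sigma[W^\tau]-\int D^2H(W^\tau)(f,W-W^\tau)+\ep^2\int A(\rho)\Delta\dv u^\tau .$$
For fixed $\tau$ the last term tends to $0$, uniformly in time. Indeed, let $R\geq2$. On $\{\rho\leq R\}$,
$|A|\leq C_R|\rho-1|$ is bounded in $L^2$. On $\{\rho>R\}$, \eqref{H} gives $A\leq\rho^2K\lesssim\beta^2$.
This set has measure $O(1/G(R))$, so the Poincar\'e inequality on sets of finite measure gives
$$\ep^2\|(\beta(\rho)-\beta(R))_+\|_2^2\lesssim G(R)^{-2/d}\ep^2\|\n\beta\|_2^2\lesssim G(R)^{-2/d}.$$
We let $\ep\to0$, then $R\to\infty$. With \eqref{coerc} it follows that
$$\mathcal H'\lesssim(\|\n u^\tau\|_\infty+\|f\|_\infty)\mathcal H+\|f\|_2\mathcal H^{1/2}+o(1).$$
Initially $\mathcal H=O(\ep^2)$. Gronwall's lemma and \eqref{bounds} yield, as $\ep\to0$,
\begin{equation}\label{energy}
\sup_{t\leq-2\tau}\mathcal H\to0,\qquad\sup_{t\leq\tau}\mathcal H\lesssim\alpha^2\omega\sim\tau^{(d+4)/2}.
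\end{equation}

\subsection{The excess of mass}
Take a sequence $\tau\to0$, and for each $\tau$ a value of $\ep$ with $T_\ep>\tau$. We take $\ep$ so small that
\eqref{energy} holds, that $\mathcal H=o(\alpha^2\omega)$ for $t\leq-2\tau$, and that the term
$\ep^2\n\Delta A$ is negligible after rescaling. By \eqref{coerc}, in the variables $(s,Z,Y)$,
$(W-W^\tau)/\alpha$ is the sum of a term bounded in $L^\infty_sL^2$ and a term $O(\alpha)$ in
$L^\infty_sL^1$. Up to extraction it converges weakly to some $v\in L^\infty_sL^2(\R^d)$, with $v=0$ for $s<-2$.

\begin{lemma}\label{sub}
We have $v=b\rr$ for a scalar $b$. The function $a=a^\sharp+b$ satisfies $\partial_sa+\partial_Z\mathcal M=0$
for a measure $\mathcal M$ such that
$$\mathcal M\geq a_0a-a_0^2/2\quad(\forall\,a_0\in\R),\qquad\mathcal M=(a^\sharp)^2/2+a^\sharp b+\mu .$$
The $L^2$ norm of $b$ and the mass of the measure $\mu$ are bounded independently of the sequence.
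\end{lemma}
\begin{proof}
Let $\tilde v=(W-W_b)/\alpha$ and $\nu=(1,-\n_y\Gamma)$. By \eqref{profile},
$\tilde v\rightharpoonup v+a^\sharp\rr$, and $\alpha^{-2}\Sigma[W_b]$ is bounded in $L^1_{\rm loc}$. The
derivatives of $W_b$ are bounded, so \eqref{cons} multiplied by $\tau/\alpha$ reads
\begin{equation}\label{resc}
\partial_s\tilde v+\alpha^{-1}\big(DF(W_b)\nu-\Gamma_t\big)\partial_Z\tilde v
+\partial_Z\big(0,\alpha^{-2}\Sigma[W_b]\nu\big)=\tau^{1/2}(\dv_YR_1+R_2)+o(1),
\end{equation}
with $R_1,R_2$ bounded in $L^1_{\rm loc}$. Multiplying by $\alpha$, we see that
$(DF_1(W_*)-\Lambda_*)v$ is independent of $Z$. It is in $L^2$, so it vanishes, and $v=b\rr$.

Next multiply \eqref{resc} by the left eigenvector $(c_b-u_b\cdot\nu/|\nu|,\ \nu/|\nu|)$. It is independent
of $Z$, and its derivatives in $(s,Y)$ tend to zero. The singular term disappears in the limit, because
$\Lambda(W_b,\nu)-\Gamma_t=O(\tau)$ by \eqref{char}. We get $\partial_sa+\partial_Z\mathcal M=0$, where, after
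a further extraction,
$$2c_*r_0\mathcal M=\lim\alpha^{-2}\Sigma_{11}[W_b].$$
For any state $\overline W$,
$$\Sigma_{11}[W_b]=\Sigma_{11}[\overline W]+F_{11}(\overline W|W_b)
+\big(DF_{11}(\overline W)-DF_{11}(W_b)\big)(W-\overline W).$$
We divide by $\alpha^2$ and use \eqref{hess}. The choice $\overline W=W_b+\alpha a_0\rr$ gives the
inequality, since $\Sigma\geq0$. The choice $\overline W=W^\tau$ gives the decomposition, with
$2c_*r_0\mu=\lim\alpha^{-2}\Sigma_{11}[W^\tau]$. The bounds follow from \eqref{energy}.
\end{proof}

A primitive of $a$ is thus a subsolution of a Hamilton-Jacobi equation. We apply to it the Hopf-Lax
inequality along a characteristic that comes from behind the cusp and ends in $D$.

\begin{proof}[Proof of the second point of Theorem \ref{main}]
Let $P_0=(s-q(Y))S^2/2-3S^4/4$, and view $P=P_0+\int_S^\infty S'\partial_S\theta\,dS'$ as a function of
$(s,Z,Y)$. Then $\partial_ZP=a^\sharp$. Where $s\leq-2$ or $S\geq3/5$, we have $P=P_0$ and
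$\partial_sP=-(a^\sharp)^2/2$.

Let $0\leq\chi_R(Z)\leq1$ be a cutoff equal to $1$ for $Z\leq R$ and to $0$ for $Z\geq2R$, with
$|\chi_R'|\lesssim1/R$. For $R$ large, $Z<R$ and $|Y|<1$, set
$$B=\int_Z^\infty b\chi_R\,dZ',\qquad\Phi=P-B=-\int_Z^\infty a\chi_R\,dZ'-\int P\chi_R'\,dZ'.$$
By Lemma \ref{sub}, $\partial_Z\Phi=a$ and $\partial_s\Phi=-\mathcal M+\mathcal E$, where
$\mathcal E(s,Y)=-\int\chi_R'(a^\sharp b+\mu)dZ'$. Since $|a^\sharp|\lesssim R^{1/3}$ on the support of
$\chi_R'$, the measure $\mathcal E$ has mass $O(R^{-1/6})$. Therefore
\begin{equation}\label{HL}
(\partial_s+a_0\partial_Z)\Phi\leq a_0^2/2+\mathcal E .
\end{equation}
Take $a_0=8/7$ and $Z_0=-120/343>-0.35$. The roots of $S^3-S=Z_0$ are $-8/7$, $3/7$ and $5/7$. Let
$\phi_0\geq0$ be a test function of integral one, supported in $\{s<1\}$ within a distance $\kappa$ of
$(1,Z_0,0)$. Set $\phi_h=\phi_0(s+h,Z+a_0h,Y)$. We test \eqref{HL} against $\int_0^{7/2}\phi_h\,dh$.
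As $B=0$ on the support of $\phi_{7/2}$,
$$\int B\phi_0\geq\int P(\phi_0-\phi_{7/2})-\frac{16}7-C_\kappa R^{-1/6}.$$
The point $(1,Z_0,0)$ has $S=5/7$, and the point $(-5/2,Z_0-4,0)$ has $S=-8/7$. So as $\kappa\to0$ the
first two terms tend to
$$\frac{575}{9604}+\frac{6992}{2401}-\frac{16}7=\frac{6591}{9604}>\frac23 .$$
We fix $\kappa$, then $R$, independently of the sequence, so that $\int B\phi_0\geq1/2$. This means
$\int b\phi\geq1/2$ for $\phi=\chi_R\int_{-\infty}^Z\phi_0\,dZ'\geq0$.

This holds for every sequence as above. Arguing by contradiction, for $\tau<\tau_0$ and $\ep<\ep_0(\tau)$
we have $\int(\rho_\ep-\rho^\tau)\phi\,ds\,dZ\,dY\geq r_0\alpha/4$. By \eqref{incl} the support of $\phi$
lies in $D$. Normalizing $\phi$ gives the result for any sufficiently small $\delta$.
\end{proof}

\subsection{Difference estimates}
The norms below are those of $L^2(D_t)$, where $D_t$ is a time slice of $D$. Set $\lambda=\ep\tau^{-1/4}$.

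\begin{lemma}\label{hardy}
For $h$ smooth on $\overline{D_t}$, we have $\|h\n w\|\lesssim\|w\n h\|+C_\tau\|wh\|$. For $\kappa>0$,
$m\geq2$ and $\ep$ small,
$$\lambda^2\|w\n^2h\|\leq\kappa\|wh\|+C_{\kappa,m}\lambda^m\|w\n^mh\|.$$
\end{lemma}
\begin{proof}
Integration by parts gives $\int(|\n w|^2+w\Delta w)h^2=-2\int wh\n w\cdot\n h$. Since
$w+|\n w|\geq c_\tau$ in $D$, we have $|w\Delta w|\leq|\n w|^2/2+C_\tau w^2$, and the first inequality follows.
Applying it to $\n h$,
$$\|w\n h\|^2=-\int w^2h\Delta h-2\int wh\n w\cdot\n h\lesssim\|wh\|\big(\|w\n^2h\|+C_\tau\|w\n h\|\big).$$
So $h_j=\lambda^j\|w\n^jh\|$ satisfies $h_j\leq\kappa h_{j-1}+C_\kappa h_{j+1}$ for any $\kappa$, once $\ep$
is small. By induction $h_j\leq\kappa h_0+C_{\kappa,j}h_{j+1}$, and we chain these inequalities.
\end{proof}

\begin{proof}[Proof of the third point of Theorem \ref{main}]
By Theorem \ref{before}, $V(-3\tau)=O(\ep^N)$ in every $H^n$. By the second point, $|V|$ exceeds
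$\delta\tau^{1/2}$ somewhere in $D\cap\{t<\tau\}$. Hence $t_\ep$ exists. Up to this time there is no vacuum in
$\overline D$, so $U_\ep$ is a smooth solution of \eqref{EK} there, also in the case of \eqref{NLS}.

\emph{The local energy identity.} Bars now denote functions of $U^\app$, which solves \eqref{EK} in $D$ up
to $O(\ep^N)$. Write $V=(r,v)$, $z=\beta-\bar\beta$ and $\bar{\mathrm D}=\partial_t+\bar u\cdot\n$. Omitting
the residual of $U^\app$,
\begin{align*}
\partial_t\tfrac{\rho|v|^2}2+\dv\tfrac{\rho u|v|^2}2&=-\rho v\cdot\big(v\cdot\n\bar u+\n(g-\bar g)\big)
+\ep^2\rho v\cdot\n\big(\beta'\Delta z+(\beta'-\bar\beta')\Delta\bar\beta\big),\\
\bar{\mathrm D}G(\rho|\bar\rho)&=-(g-\bar g)\dv(\rho v)-(G+p)(\rho|\bar\rho)\dv\bar u,\\
\bar{\mathrm D}z&=-\beta'\dv(\rho v)-(\rho\beta'-\bar\rho\bar\beta')\dv\bar u .
\end{align*}
Let $\tilde e=\rho|v|^2/2+G(\rho|\bar\rho)+\ep^2|\n z|^2/2$, which is comparable to $|V|^2+\ep^2|\n r|^2$.
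We apply $\ep^2\n z\cdot\n$ to the third equation and add the first two. The terms
$\ep^2\beta'\Delta z\dv(\rho v)$ cancel, and
$$\partial_t\tilde e+\dv(\bar u\tilde e+Q_0-\ep^2Q_1)=O(\tilde e/\tau+C_\tau\ep^{2N}),$$
$$Q_0=\rho v\big(|v|^2/2+g-\bar g\big),\qquad Q_1=\rho\beta'v\Delta z-\beta'\dv(\rho v)\n z .$$
Indeed the remaining terms are bounded by $|\n\bar u|\tilde e$, by $C_\tau\ep\tilde e$, or by
$C_\tau\ep^N\tilde e^{1/2}$. No bound on $\n V$ is used.

We have $|Q_0|\leq(\bar c+C\delta\alpha)\tilde e$ and $\alpha|\n w|\lesssim1/\tau$. Multiply by $w^3$ and
use \eqref{space}. For $\delta$ small, independently of $\tau$,
\begin{equation}\label{weighted}
\frac d{dt}\int w^3\tilde e+\frac{\eta_0}\tau\int w^2\tilde e\leq\frac C\tau\int w^3\tilde e
+\ep^2\Big|\int\n(w^3)\cdot Q_1\Big|+C_\tau\ep^{2N}.
\end{equation}

\emph{The capillary flux.} An integration by parts removes the derivative from $v$:
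$$\int\n(w^3)\cdot Q_1=\int\rho\beta'\Delta z\,v\cdot\n(w^3)+\int\rho v\cdot\n\big(\beta'\n(w^3)\cdot\n z\big).$$
We have $|\n(w^3)|\lesssim w^2/L$ and $|\n^2(w^3)|\lesssim w|\n w|/L+C_\tau w^2$, as well as
$$|\n z|\lesssim|\n r|+C_\tau|r|,\qquad
|\n^2z|+|\n\rho||\n z|\lesssim|\n^2r|+|\n r|^2+C_\tau(|\n r|+|r|).$$
In the term containing $|\n r|^2$ we use $|v|\lesssim\delta\alpha$. The terms containing $w|\n w|$ are
handled by the first inequality of Lemma \ref{hardy}. Since $\ep^2/L\sim\lambda^2/\tau$,
$$\ep^2\Big|\int\n(w^3)\cdot Q_1\Big|\lesssim\frac{\lambda^2}\tau\|wv\|\|w\n^2r\|
+\Big(\frac\delta\tau+C_\tau\ep\Big)\int w^2\tilde e .$$
We fix $\delta$ small, and use the second inequality of Lemma \ref{hardy} and Young's inequality. Then
\eqref{weighted} becomes
$$\frac d{dt}\int w^3\tilde e+\frac{\eta_0}{2\tau}\int w^2\tilde e\leq\frac C\tau\int w^3\tilde e
+\frac{C_m}\tau\lambda^{2m}\|w\n^mr\|^2+C_\tau\ep^{2N}.$$
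The time interval has length at most $4\tau$, so Gronwall's lemma gives \eqref{reverse}.
\end{proof}

\subsection{Growth of Sobolev norms}
\begin{proof}[Proof of Corollary \ref{growth}]
Fix $\tau<\min(\tau_0,T)$. Consider first \eqref{EK}. A bound in $H^m$, $m>d/2+2$, controls
$\|\dv u_\ep\|_\infty$, hence $1/\rho_\ep$, and the solution can then be continued \cite{BDD}. So the
supremum is infinite if $T_\ep\leq\tau$.

Otherwise, let $x_\ep\in\overline{D_{t_\ep}}$ be a point where $|V|=\delta\tau^{1/2}$. There is a ball
$\mathcal B\subset D_{t_\ep}$ of radius $\ep$ whose closure contains $x_\ep$, and $w\geq c_\tau\ep$ on
the concentric ball $\mathcal B'$ of half the radius. Let $J=\sup_t\|\n^mV\|_{L^2(\R^d)}$. The scaled
Sobolev inequality and \eqref{reverse} give
$$\delta\tau^{1/2}\leq C_\tau\big(\ep^{-d/2}\|V(t_\ep)\|_{L^2(\mathcal B')}+\ep^{m-d/2}J\big)
\leq C_\tau\ep^{-(d+3)/2}(\ep^mJ+\ep^N).$$
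We take $N>(d+3)/2$. The claim follows, as $\n^mU^\app$ is bounded in $L^2$ and $m>(d+3)/2$.

For \eqref{NLS} we may assume $\|\rho_\ep-1\|_{H^m}\leq\ep^{-m}$ for $t<\min(T,T_\ep)$. The energy bounds
$\|\rho_\ep-1\|_2$, so $\|\rho_\ep-1\|_{H^j}=O(\ep^{-j})$ for $j\leq m$. In what follows the exponents $C$
depend only on $d,\varkappa$. Let $n=[d/2]+3$ and $m\geq2n$. The real potential $g(\rho_\ep)$ is
$O(\ep^{-C})$ in $H^n\cap W^{n,\infty}$. Viewing \eqref{NLS} as a linear equation, the $L^2$ estimate gives
$$\sup_t\|\psi_\ep-1\|_2\lesssim\ep^{-C},\qquad
\sup_t\|\psi_\ep-1\|_{H^j}\lesssim\ep^{-C}\big(1+\sup_t\|\psi_\ep-1\|_{H^{j-1}}\big),\quad j\leq n .$$
Hence $\|\psi_\ep-1\|_{H^n}\lesssim\ep^{-C}$ and $T_\ep>\tau$. Moreover $|\n V|\lesssim\ep^{-C}$ in
$D_{t_\ep}$. So $|V|\geq\delta\tau^{1/2}/2$ on a ball of radius $\ep^C$ contained in $D_{t_\ep}$, and
the left hand side of \eqref{reverse} is at least $\ep^{2C'}$, with $C'=C'(d,\varkappa)$. We conclude by
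taking $N>C'$ and $m_0=\max(2n,C'+1)$.
\end{proof}

\section{Analysis on the line}\label{oned}
\subsection{Four conservation laws}
Let $d=1$, and let $\mathcal P$ be the space spanned by the constants and the entropy pairs
$$(\rho,\rho u),\quad(u,\tfrac{u^2}2+g),\quad(\rho u,\rho u^2+p),\quad
\big(\tfrac{\rho u^2}2+G,\ \rho u(\tfrac{u^2}2+G')\big).$$
Each of them extends to a conservation law of \eqref{EK}. The first and third are \eqref{cons}. With
$\pi=\ep^2\beta'\beta_{xx}$, the second flux gains $-\pi$. The last density gains $\ep^2K\rho_x^2/2$, and its
flux gains $\ep^2K\rho_x(\rho u)_x-\rho u\pi$. So in $\mathcal O$, for $(\eta,q)\in\mathcal P$,
\begin{equation}\label{four}
\partial_t\eta(U_\ep)+\partial_xq(U_\ep)=\ep^2\partial_tO(\rho_x^2)
+\ep^2\partial_xO(|\rho_x||\partial_xU_\ep|)+\ep^2\partial_x^2O(|\rho_x|).
\end{equation}
Brackets denote averages with respect to a Young measure of $U_\ep$ in $\mathcal O$.

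\begin{prop}\label{rigid}
There is $\delta_0>0$ such that, for a sequence as in Theorem \ref{line}, it is impossible that for all
pairs in $\mathcal P$
\begin{equation}\label{mv}
\partial_t\av\eta+\partial_x\av q=0,\qquad\av{\eta q'-\eta'q}=\av\eta\av{q'}-\av{\eta'}\av q
\quad\text{in }\mathcal O.
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{line}]
Suppose that $\ep\partial_xU_\ep\to0$ in $L^2(\mathcal O)$ along a subsequence. Mollifying $(\eta,q)(U_\ep)$
in $x$ at the scale $\ep$ changes these fields by $o(1)$ in $L^2_{\rm loc}$. By \eqref{four}, the divergence
of the mollified fields tends to $0$ in $W^{-1,1}_{\rm loc}$. The div-curl lemma holds for uniformly
bounded fields under this condition \cite{CDM}. It gives \eqref{mv}, a contradiction.

Now let $p''>0$, let $\ep\partial_xu_\ep$ be bounded in $L^2(\mathcal O)$, and suppose that a weak limit $W$
solves the Euler equations. Along a subsequence, $\Sigma[(1,0)]$ tends to a finite measure $\Sigma_\infty$.
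Comparing the limit of \eqref{cons} with the Euler equations, we find that the finite measure
$\Sigma_\infty-F_{11}(W|(1,0))$ is independent of $x$, hence zero. By strict convexity of $F_{11}$, we get
$W_\ep\to W$ and $\ep\partial_x\rho_\ep\to0$ in $L^2_{\rm loc}(\mathcal O)$. Then \eqref{four} gives \eqref{mv} again.
\end{proof}

We prove Proposition \ref{rigid} by contradiction. Suppose that \eqref{mv} occurs for a sequence
$\delta_0\to0$. For each $\delta_0$ we choose $\tau\leq\delta_0$ so small that
$\{-3\tau\leq t\leq\tau,\ |x|\leq\tau^{1/2}\}$ lies in $\mathcal O$, and that $|U^\tau-U_*|\leq\delta_0$ there.

\subsection{Interaction estimates}
Write the Euler equations as $U_t+\mathsf A(U)U_x=0$. At a state $\overline U$, let
$\Lambda_\pm=\bar u\pm\bar c$ be the eigenvalues and $\rr_\pm$ the eigenvectors, with
$D\Lambda_\pm\cdot\rr_\pm=1$. Decompose $V=U-\overline U=a_+\rr_++a_-\rr_-$. We write $O_j$ for $O(|V|^j)$.

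The pairs with densities $\rho,u$ provide pairs with $\eta^1_\pm=a_\pm$. The quadratic parts of the relative
energy and of $(\rho-\bar\rho)(u-\bar u)$ are independent combinations of $a_+^2,a_-^2$. So $\mathcal P$ also
contains pairs with $\eta^2_\pm=a_\pm^2/2+O_3$. They depend smoothly on $\overline U$, and we normalize the
fluxes to vanish at $\overline U$. From $Dq=D\eta\,\mathsf A$,
\begin{equation}\label{pairs}
\begin{aligned}
q^1_\pm-\Lambda_\pm\eta^1_\pm&=a_\pm^2/2+O(|a_\mp||V|)+O_3,\\
q^2_\pm-\Lambda_\pm\eta^2_\pm&=a_\pm^3/3+O(|a_\mp||V|^2)+O_4 .
\end{aligned}
\end{equation}
Consequently
\begin{equation}\label{dets}
\begin{aligned}
\eta^1_\pm q^2_\pm-\eta^2_\pm q^1_\pm&=a_\pm^4/12+O(|a_+a_-||V|^2)+O_5,\\
\eta^2_-q^2_+-\eta^2_+q^2_-&=\bar c\,a_+^2a_-^2/2+O_5 .
\end{aligned}
\end{equation}
We first take $\overline U=U^\tau(t,x)$. Let $0\leq\chi(x)\leq1$ be supported in $|x|\leq\tau^{1/2}$, equal to
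$1$ for $|x|\leq\tau^{1/2}/2$, with $|\chi'|\lesssim\tau^{-1/2}$. Time integrals are over $[-3\tau,\tau]$.

\begin{lemma}\label{L4}
Set $\mathcal Q=(\alpha^4L\tau)^{-1}\iint\chi^2\av{|V|^4}$ and
$\mathcal Q'=(\alpha^4L\tau)^{-1}\iint\chi^2\av{a_+^2a_-^2}$. Then $\mathcal Q\lesssim1$ and $\mathcal Q'\to0$.
For any $R$, $\iint_{|Z|<R}\av{a_-^2}\,dx\,dt\leq C_R\alpha^3L\tau$.
\end{lemma}
\begin{proof}
By \eqref{energy}, $\int_{\operatorname{supp}\chi}\av{|V|^2}dx\lesssim\alpha^2L$ for almost every $t$. The function
$\partial_{\overline U}q^i_\pm-\partial_{\overline U}\eta^i_\pm\mathsf A(\overline U)$ is $O_i$. For $i=2$ this is
the usual relative entropy identity. So \eqref{mv} and \eqref{bounds} give
\begin{equation}\label{balance}
\partial_t(\chi\av{\eta^i_\pm})+\partial_x(\chi\av{q^i_\pm})=f^i_\pm,\qquad
\|f^1_\pm\|_2\lesssim\frac{\alpha L^{1/2}}\tau,\quad\|f^2_\pm\|_1\lesssim\frac{\alpha^2L}\tau .
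\end{equation}
For two such laws, with densities $n,n'$ and fluxes $j,j'$, we use the interaction functional
$I=\iint\mathsf k(x'-x)n(x)n'(x')\,dx\,dx'$, of the type used in \cite{GoP}. Here
$\mathsf k(h)=e^{-h/\ell}1_{h>0}$ and $0<\ell\leq\infty$. Up to the contribution of the sources,
$$I'=\int(nj'-n'j)\,dx-\frac1\ell\iint\mathsf k(x'-x)\big(n(x)j'(x')-j(x)n'(x')\big)dx\,dx'.$$
By \eqref{mv}, the first integrand is $\chi^2$ times the average of the corresponding expression in \eqref{dets}.

For $(\eta^2_-,\eta^2_+)$ take $\ell=\infty$. Both $I$ and the time integral of the source terms are
$O(\alpha^4L^2)$. Since $|V|\leq2\delta_0$, this gives $\mathcal Q'\lesssim\alpha+\delta_0\mathcal Q$.

For $(\eta^1_\pm,\eta^2_\pm)$ take $\ell=L$. As $\|\mathsf k\|_2\lesssim L^{1/2}$, both $I$ and the time integral
of the source terms are $O(\alpha^3L^2)=O(\alpha^4L\tau)$. By \eqref{pairs} and
$|\Lambda_\pm(x')-\Lambda_\pm(x)|\lesssim|x'-x|/\tau$, the nonlocal term is
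$O(\alpha^4L+\alpha\int\chi\av{|V|^3})$. The Cauchy-Schwarz inequality gives
$\iint\chi\av{|V|^3}\lesssim\alpha^3L\tau\mathcal Q^{1/2}$. Adding the two families,
$$\mathcal Q\lesssim1+\mathcal Q^{1/2}+(\mathcal Q\mathcal Q')^{1/2}+\delta_0\mathcal Q .$$
Since $\mathcal Q$ is finite, $\mathcal Q\lesssim1$ for $\delta_0$ small, and $\mathcal Q'\lesssim\alpha+\delta_0$.

Finally, test the law for $\eta^2_-$ against $h((x-\Lambda_*t)/L)$, where $h'\geq0$ is compactly supported and
equal to $1$ on $[-2R,2R]$. As $q^2_--\Lambda_*\eta^2_-\leq-c_*a_-^2/2+O_3$, we obtain
$\iint h'\av{a_-^2}\leq C_R(\alpha^2L^2+\alpha^3L\tau)$, which is the last claim.
\end{proof}

\subsection{Reduction to the Burgers equation}
We now take $\overline U=U_*$, so that the conservation laws have no source. We use the variables $s$ and
$Z=(x-\Lambda_*t)/L$, which differs from the previous $Z$ by $O(\tau^{1/2})$. By \eqref{profile}, for bounded $Z$
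the change of base state modifies $a_+$ by $O(\alpha)$ and $a_-$ by $O(\alpha|V|+\alpha^2)$. So
Lemma \ref{L4} shows that in $L^1_{\rm loc}((-3,1)\times\R)$,
$$\alpha^{-4}\av{|V|^4}\text{ is bounded},\qquad
\alpha^{-2}\av{a_-^2}+\alpha^{-4}\av{a_+^2a_-^2+|V|^5}\to0 .$$
Set $n_i=\alpha^{-i}\av{\eta^i_+}$ and $j_i=\alpha^{-i-1}\av{q^i_+-\Lambda_*\eta^i_+}$, so that
$\partial_sn_i+\partial_Zj_i=0$. Up to extraction, the laws of $a_+/\alpha$ converge to a Young measure with
moments $\mu_1,\dots,\mu_4$. By \eqref{pairs},
$$(n_1,j_1,n_2,j_2)\rightharpoonup(\mu_1,\mu_2/2,\mu_2/2,\mu_3/3)\quad\text{in }
(L^4\times L^2\times L^2\times L^{4/3})_{\rm loc}.$$
Let $\Psi$ be a normalized potential with $\partial_Z\Psi=n_1$, $\partial_s\Psi=-j_1$. It is bounded in
$H^1_{\rm loc}$, hence compact in $L^4_{\rm loc}$. We can therefore pass to the limit in
$$n_1j_2-n_2j_1=\partial_Z(\Psi j_2)+\partial_s(\Psi n_2).$$
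The same identity holds for the limits, as one sees by mollifying the limit of $\Psi$. Hence
$n_1j_2-n_2j_1\to\mu_1\mu_3/3-\mu_2^2/4$ in distributions.

On the other hand, by \eqref{mv} and \eqref{dets}, $n_1j_2-n_2j_1=\av{a_+^4}/(12\alpha^4)+o(1)$ in
$L^1_{\rm loc}$. By lower semicontinuity, $\mu_4-4\mu_1\mu_3+3\mu_2^2\leq0$. The left hand side is half the
mean of $(a-a')^4$ for two independent samples $a,a'$. So the limit measure is a Dirac mass at a function
$a\in L^4_{\rm loc}$, and
$$\partial_sa+\partial_Z(a^2/2)=0,\qquad\partial_s(a^2/2)+\partial_Z(a^3/3)=0\qquad\text{in }(-3,1)\times\R.$$
De Lellis, Otto and Westdickenberg \cite{DOW} proved that on any open set, an $L^4_{\rm loc}$ weak solution of
the Burgers equation with $\partial_s(a^2/2)+\partial_Z(a^3/3)\leq0$ is a locally bounded entropy solution.
(The bounded case is due to Panov \cite{Pan}.) This applies to $a$ and to $a(-s,-Z)$. Oleinik's
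inequality for both shows that $\partial_Za$ is bounded near the origin.

But for $t<0$ the Young measure is the Dirac mass at $U$, by Theorem \ref{before}. So for $s<0$ we have
$Z=sa-a^3$, and $\partial_Za(s,0)=1/s$ is unbounded. This contradiction proves Proposition \ref{rigid}. \qed

\begin{thebibliography}{99}
\bibitem{Al1} S. Alinhac. Explosion g\'eom\'etrique pour des syst\`emes quasi-lin\'eaires.
\emph{Amer. J. Math.} 117, 1995.
\bibitem{Al2} S. Alinhac. Blowup of small data solutions for a quasilinear wave equation in two space
dimensions. \emph{Ann. of Math.} 149, 1999.
\bibitem{AC} P. Antonelli and Y. Cacchi\`o. The zero capillarity limit for the Euler-Korteweg system with
no-flux boundary conditions. arXiv:2510.27682.
\bibitem{AV} C. Audiard and M.-A. Vassenet. On the zero capillarity limit for the Euler-Korteweg system.
arXiv:2502.10034.
\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes. On the well-posedness for the
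Euler-Korteweg model in several space dimensions. \emph{Indiana Univ. Math. J.} 56, 2007.
\bibitem{BSV} T. Buckmaster, S. Shkoller and V. Vicol. Formation of point shocks for 3D compressible
Euler. \emph{Comm. Pure Appl. Math.} 76, 2023.
\bibitem{Chr} D. Christodoulou. \emph{The formation of shocks in 3-dimensional fluids}. EMS, 2007.
\bibitem{CG} T. Claeys and T. Grava. Universality of the break-up profile for the KdV equation in the small
dispersion limit using the Riemann-Hilbert approach. \emph{Comm. Math. Phys.} 286, 2009.
\bibitem{CDM} S. Conti, G. Dolzmann and S. M\"uller. The div-curl lemma for sequences whose divergence and
curl are compact in $W^{-1,1}$. \emph{C. R. Math.} 349, 2011.
\bibitem{Daf} C. Dafermos. The second law of thermodynamics and stability.
\emph{Arch. Ration. Mech. Anal.} 70, 1979.
\bibitem{DOW} C. De Lellis, F. Otto and M. Westdickenberg. Minimal entropy conditions for Burgers equation.
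\emph{Quart. Appl. Math.} 62, 2004.
\bibitem{DiP} R. DiPerna. Compensated compactness and general systems of conservation laws.
\emph{Trans. Amer. Math. Soc.} 292, 1985.
\bibitem{Dub} B. Dubrovin. On Hamiltonian perturbations of hyperbolic systems of conservation laws, II.
\emph{Comm. Math. Phys.} 267, 2006.
\bibitem{GLT} J. Giesselmann, C. Lattanzio and A. Tzavaras. Relative energy for the Korteweg theory and
related Hamiltonian flows in gas dynamics. \emph{Arch. Ration. Mech. Anal.} 223, 2017.
\bibitem{GoP} F. Golse and B. Perthame. Optimal regularizing effect for scalar conservation laws.
\emph{Rev. Mat. Iberoam.} 29, 2013.
\bibitem{Gre} E. Grenier. Semiclassical limit of the nonlinear Schr\"odinger equation in small time.
\emph{Proc. Amer. Math. Soc.} 126, 1998.
\bibitem{GP} A. Gurevich and L. Pitaevskii. Nonstationary structure of a collisionless shock wave.
\emph{Sov. Phys. JETP} 38, 1974.
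\bibitem{JLM} S. Jin, C. D. Levermore and D. McLaughlin. The semiclassical limit of the defocusing NLS
hierarchy. \emph{Comm. Pure Appl. Math.} 52, 1999.
\bibitem{Lax} P. Lax. On dispersive difference schemes. \emph{Physica D} 18, 1986.
\bibitem{LL} P. Lax and C. D. Levermore. The small dispersion limit of the Korteweg-de Vries equation I--III.
\emph{Comm. Pure Appl. Math.} 36, 1983.
\bibitem{LZ} F. Lin and P. Zhang. Semiclassical limit of the Gross-Pitaevskii equation in an exterior domain.
\emph{Arch. Ration. Mech. Anal.} 179, 2006.
\bibitem{LS} J. Luk and J. Speck. Shock formation in solutions to the 2D compressible Euler equations in the
presence of non-zero vorticity. \emph{Invent. Math.} 214, 2018.
\bibitem{Pan} E. Panov. Uniqueness of the solution of the Cauchy problem for a first order quasilinear
equation with one admissible strictly convex entropy. \emph{Math. Notes} 55, 1994.
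\bibitem{Sid} T. Sideris. Formation of singularities in three-dimensional compressible fluids.
\emph{Comm. Math. Phys.} 101, 1985.
\end{thebibliography}
\end{document}
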